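\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Vg}{V_{\rm good}}
\newcommand{\Ex}{\mathop{\mathbb E}}

\title{Classifying CSPs with Outliers on Low Threshold Rank Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \textsc{Strong-CSP} one deletes as few variables as possible so that all remaining constraints can be satisfied. Low threshold rank is known to help for Unique Games and for $3$-coloring, and known not to help for $4$-coloring. We determine its effect on \emph{every} binary constraint language.

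Our first result is a dichotomy. Suppose that all but a $\delta$ fraction of the variables induce a satisfiable instance of low threshold rank. If the language has \emph{local symmetric polymorphisms}, we find a solution that deletes an $O(1/\log(1/\delta))$ fraction, and this rate cannot be improved in general. For every other language it is NP-hard to push the deleted fraction below a fixed constant, however small $\delta$ is. The dividing line does not depend on the spectral threshold.

Our second result gives the optimal approximation for every language and every optimum value, when the threshold is small. It equals the integrality gap of the basic linear program with one added matching condition. For example, the approximation threshold of Vertex Cover on such graphs is $4/3$. The hardness results use the Unique Games Theorem.
\end{abstract}

\section{Introduction}

A \emph{constraint language} $\Gamma$ is a finite set of relations on an alphabet $A$ of size $k$. It is \emph{binary} if its largest arity is two. An instance $I$ has a set $V$ of $n$ variables and constraints $R(v_1,\dots,v_\rho)$ with $R\in\Gamma$; a variable may be repeated in a constraint. For a binary language, the \emph{constraint graph} $G$ is the simple graph joining distinct variables that share a constraint.

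We mark deleted variables by a new symbol $*$. Put $A^*=A\cup\{*\}$, and let $R^*$ consist of $R$ and all tuples containing $*$. A labeling $\sigma:V\to A^*$ is \emph{valid} if it maps each constraint $R(v_1,\dots,v_\rho)$ into $R^*$. Its \emph{value} is the fraction of variables not labeled $*$.

\begin{problem}[\textsc{Strong-CSP}$(\Gamma)$]
Given $I$, find a valid labeling of maximum value. We denote this maximum by $\Val(I)$.
\end{problem}

Independent Set, Odd Cycle Transversal and partial coloring are special cases, and all are hard to approximate. Ghoshal and Louis \cite{GL22} asked whether spectral conditions make such problems easier. They answered this for Unique Games: if $(1-\delta)n$ variables induce a satisfiable instance on a regular graph of low threshold rank, then a labeling of value $1-\delta^{1/12}$ can be found. The remaining variables may be attached arbitrarily. We use the following class of graphs, which contains the regular graphs of low threshold rank.

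\begin{definition}
Let $0<\tau<1$. A graph is an \emph{$(r,\tau)$-expander} if its degrees are positive and within a factor $1+\tau$ of each other, and its normalized adjacency matrix has at most $r$ eigenvalues larger than $\tau$.
\end{definition}

{\bf Max-CSPs vs.\ Strong-CSPs.} When constraints are deleted instead of variables, the language is irrelevant: every binary Max-CSP has an approximation scheme when $r$ is bounded and $\tau$ is small \cite{BRS11}. For variable deletion this is false. On such graphs one can color half of the vertices of an almost $3$-colorable graph, and no more \cite{Hsi25,BHSV25}. In an almost $4$-colorable graph one cannot even find a linear-size independent set \cite{BHK25}. These results were obtained one problem at a time. We give the general rule.

\subsection{Our Results}

A \emph{step} is a binary relation of $\Gamma$ or its inverse. A \emph{pattern} $p$ is a finite, possibly empty, sequence of steps. For $b\in A$, let $b+p$ be the set of labels reachable from $b$ along $p$. A set of labels is \emph{local} if it lies in some $b+p$. A tuple is local if its entries form a local set.

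\begin{definition}
A binary language is \emph{locally symmetric} if for every $m$ there is a map $f$ from local $m$-tuples to $A$ with two properties.
\begin{enumerate}
\item $f$ is invariant under permutations of its arguments.
\item If $R\in\Gamma$ has arity $\rho$, if $t^1,\dots,t^m\in R$, and if each column $c_i=(t^1_i,\dots,t^m_i)$ is local, then $(f(c_1),\dots,f(c_\rho))\in R$.
\end{enumerate}
\end{definition}

A map with these properties that is defined on all $m$-tuples is a \emph{symmetric polymorphism}. That notion applies to languages of any arity. Join two labels if a step relates them, and call a connected component containing an edge or loop a \emph{component of $\Gamma$}.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\Gamma$ be binary. Call an instance \emph{$(\delta,r,\tau)$-good} if some set $\Vg$ of at least $(1-\delta)n$ variables induces a satisfiable instance and $G[\Vg]$ is an $(r,\tau)$-expander.
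\begin{enumerate}
\item Suppose $\Gamma$ is locally symmetric and $0<\delta\le(1-\tau)^3$. Given a $(\delta,r,\tau)$-good instance, one can find a valid labeling of value $1-O(1/\log(1/\delta))$ in time $n^{O(r^2/\delta^2)}$. The implied constants depend only on $\Gamma$.
\item Suppose $\Gamma$ is not locally symmetric, and let $r$ be its number of components. For every $\tau\in(0,1)$ there is $\gamma>0$ such that, for every $\delta>0$, it is NP-hard to distinguish $(\delta,r,\tau)$-good instances from instances with $\Val\le1-\gamma$. This holds even if $G$ itself is an $(r,\tau)$-expander.
\end{enumerate}
\end{theorem}

So the same languages are tractable for a tiny spectral gap and for a nearly perfect one. If $\Gamma$ has one component, the hard graphs have second eigenvalue at most $\tau$. The rate $1/\log(1/\delta)$ is optimal for some $\Gamma$ (Appendix~\ref{app}).

For Unique Games all nonempty local sets are singletons, so they are on the tractable side, as in \cite{GL22}. So are languages on $[q]\times[q']$ whose constraints are bijections on the first coordinate and closed under minimum on the second. On the hard side are $2$-SAT and $H$-coloring for every loopless non-bipartite graph $H$. In general, low threshold rank is worth exactly one guessed label: $\Gamma$ is locally symmetric if and only if the basic linear program certifies satisfiability of connected instances once one variable is fixed (Remark~\ref{rem:guess}).

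\medskip
Our second theorem concerns arbitrary optimum values. An \emph{LP solution} of an instance $J$ gives each variable $v$ a distribution $x_v$ on $A^*$. For each constraint $R(v_1,\dots,v_\rho)$ there must be a distribution on $R^*$ whose $i$th marginal is $x_{v_i}$. The value of $x$ is $1-\Ex_v x_v(*)$. Write $B_v=\{a\in A:x_v(a)>0\}$.

Two sets $B,B'\subseteq A$ are \emph{free} if some step contains $B\times B'$. The empty set is free with every set. The solution $x$ is \emph{matched} if the variables can be partitioned into pairs $\{u,v\}$ with $B_u,B_v$ free. These pairs need not share a constraint. Define
\[
s_\Gamma(c)=\inf\{\Val(J): J\text{ has a matched LP solution of value at least }c\}.
\]

\begin{theorem}[Optimal approximation]\label{thm:curve}
Let $\Gamma$ be binary and $\eta>0$.
\begin{enumerate}
\item There is $\tau>0$ with the following property. Given an instance with $\Val\ge c$ on an $(r,\tau)$-expander, one can find a valid labeling of value at least $s_\Gamma(c-\eta)$ in time $n^{O(r^2)}$. The implied constant depends on $\Gamma$ and $\eta$.
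\item For every $\tau>0$ and every $c$ with $s_\Gamma(c)<\infty$, it is NP-hard to distinguish $\Val\ge c-\eta$ from $\Val\le s_\Gamma(c)+\eta$ on $(4^k,\tau)$-expanders.
\end{enumerate}
\end{theorem}

The curve $s_\Gamma$ is nondecreasing, so the two bounds meet at all its points of continuity. As $c\to1$ it tends to $1/2$ for $3$-coloring and to $0$ for $4$-coloring, which recovers the thresholds quoted above. Another short calculation gives the following.

\begin{corollary}\label{cor:vc}
For every $\eta>0$ there is $\tau>0$ such that, for each fixed $r$, Vertex Cover on $(r,\tau)$-expanders has a polynomial time $(4/3+\eta)$-approximation. For all $\eta,\tau>0$, a $(4/3-\eta)$-approximation on $(4,\tau)$-expanders is NP-hard.
\end{corollary}

For comparison, our tools also classify languages of any arity when nothing is assumed about the instance.

\begin{theorem}\label{thm:general}
If $\Gamma$ has symmetric polymorphisms of all arities, then given $\Val(I)\ge1-\delta$ one can find a labeling of value $1-O(1/\log(1/\delta))$ in polynomial time. Otherwise there is $\gamma>0$ such that, for all $\delta>0$, it is NP-hard to distinguish $\Val\ge1-\delta$ from $\Val\le1-\gamma$.
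\end{theorem}

\begin{remark}[Scope]
The algorithms are unconditional. The hardness statements use the Unique Games Theorem, proved in the recent preprint \cite{OAI26}; without it they hold under the Unique Games Conjecture. Theorem~\ref{thm:dich} covers every $\tau$. Theorem~\ref{thm:curve} is tight only as $\tau\to0$, and we do not determine the curve for a fixed $\tau$.
\end{remark}

\subsection{Related Work}

\paragraph{Strong Unique Games and strict CSPs.}
Khot and Regev \cite{KR08} reduced Unique Games to a variable deletion version. Bansal and Khot \cite{BK09} proved strong hardness for almost bipartite graphs, and Ghoshal and Louis \cite{GL20} gave degree-dependent bounds. Kumar, Manokaran, Tulsiani and Vishnoi \cite{KMTV11} showed that an LP is optimal for monotone strict CSPs on unrestricted instances, in analogy with Raghavendra's theorem \cite{Rag08}. Our Lemma~\ref{lem:dict} adapts their dictatorship test, and Section~\ref{sec:curvealg} uses their rounding by bucketing and enumeration.

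\paragraph{Low threshold rank.}
We use the conditioning method of \cite{BRS11,GS11,RT12}, which Arora and Ge \cite{AG11} applied to coloring. Bafna, Hsieh and Kothari \cite{BHK25} found large independent sets in one-sided expanders. Their hardness proof for $4$-coloring hides a hard instance inside a bipartite expander, and Section~\ref{sec:pad} builds on that idea. Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV25} classified $k$-colorings of one-sided expanders by the matrix of edge densities between color classes. Hsieh \cite{Hsi25} observed that an uncorrelated edge of a $3$-coloring has a nearly determined endpoint. Free pairs are the form this observation takes for a general language.

\paragraph{Robust satisfiability.}
For constraint deletion, Barto and Kozik \cite{BK16} proved that almost satisfiable instances can be almost satisfied exactly when the language has bounded width. The basic LP decides satisfiability exactly when there are symmetric polymorphisms of all arities \cite{KOT12}. Robust LP rounding was known for languages of width one \cite{Zwi98,DK13,KOT12}, which form a smaller class \cite{KS16}. We need it for the larger class and prove it in Section~\ref{sec:round}. Brady \cite{Bra22} surveys the algebraic background, including the relation between LP solutions and the Prague conditions used below.

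\section{Overview and Techniques}

A conditioned Sum-of-Squares solution makes most edges nearly independent. This suffices for a Max-CSP. It does not suffice here, since a negligible set of edges can touch every variable and encode a hard problem. We therefore use the expander only to restrict the \emph{supports} of the marginals, and then handle all edges by LP rounding.

\paragraph{Finding local lists.}
Take a long random walk in $G[\Vg]$. Its two ends are nearly independent, and it is unlikely to meet a deleted variable. Fix a likely label $b$ at the far end. Then every likely label at the near end is reachable from $b$ along the pattern of the walk. So almost every variable has a local set of likely labels. The algorithm can test this directly, and never has to find $\Vg$.

\paragraph{Rounding by comparisons.}
We are left with an approximate LP solution with local supports. Symmetric polymorphisms round exact solutions, but they can be very sensitive to errors. We show that they can be replaced by one finite rule, which only asks which sets of labels are more likely than which others. The proof passes to a finite cover of the instance, solves the cover by the Barto--Kozik theorem, and averages the solution back down. Ramsey's theorem then removes the dependence on numerical values. A rule based on comparisons tolerates errors at a well-chosen scale.

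\paragraph{Hardness.}
A dictatorship test turns an LP gap into a hard instance whose intended labels lie in the LP supports. If a support lies in $b+p$, we attach a wide tree that spells out $p$ and whose leaves are all meant to be labeled $b$. The leaves can then be joined by an expander. Walks drift quickly to the leaves, so the whole graph expands. For Theorem~\ref{thm:curve} no extra variables can be afforded, and the matching tells us where the expander edges may go.

\section{Preliminaries}

Constants may depend on $\Gamma$. An \emph{endomorphism} is a map $A\to A$ preserving all relations. A language is a \emph{core} if all its endomorphisms are bijective, and hence automorphisms. Every $\Gamma$ has an endomorphism $e$ that retracts it onto a core. Replacing $\Gamma$ by this core changes no value, and a valid labeling over the core is valid over $\Gamma$. Composing with $e$ shows that the core inherits symmetric polymorphisms and local symmetry.

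In a core, $\alpha(a)=f(a,\dots,a)$ is an automorphism for any map $f$ as above. Replacing $f$ by $\alpha^{-1}f$, we may assume that $f$ is \emph{idempotent}, meaning $f(a,\dots,a)=a$.

\subsection{The Sum-of-Squares Hierarchy}

A \emph{level-$t$ solution} consists of consistent distributions of $(X_v)_{v\in S}$ for all $|S|\le t$. Each is supported on valid labelings of the instance induced on $S$, and the covariance matrix of the indicators $1[X_v=a]$ is positive semidefinite. Let $x_v$ be the law of $X_v$, and put
\[
M(u,v)=\sum_{a,b\in A}\mathrm{Cov}(1[X_u=a],1[X_v=b])^2 .
\]
If the vectors $z_{va}$ represent the covariance matrix, then $M$ is the Gram matrix of the vectors $\sum_a z_{va}\otimes z_{va}$, which have norm at most $1$. So $M$ is positive semidefinite with entries in $[0,1]$.

\begin{lemma}[\cite{BRS11,RT12}]\label{lem:sos}
If $\Val(I)\ge c$, then in time $n^{O(t+1/\xi)}$ one can find a level-$t$ solution with $\Ex_v x_v(*)\le1-c$ and $\Ex_{u,v\in V}M(u,v)\le\xi$.
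\end{lemma}

One solves the hierarchy with the cardinality constraint imposed under every conditioning. Some conditioning on $O(1/\xi)$ variables then makes the average mutual information at most $\xi/2$, and Pinsker's inequality bounds $M$. As usual we suppress the arbitrarily small numerical error of the solver.

\subsection{Prague Instances}

Consider a simple graph without isolated nodes. Each node $y$ has a nonempty set $P_y$, and each edge has a relation $P_{yz}=P_{zy}^{-1}\subseteq P_y\times P_z$ that projects onto both sets. For a walk $p$ from $y$ and $B\subseteq P_y$, let $B+p$ be the image of $B$ under the relations along $p$. Write $-p$ for the reversed walk. This is a \emph{weak Prague instance} if for all $y$, all $B\subseteq P_y$ and all closed walks $p,q$ at $y$:
\[
\text{(P2) } B+p=B\ \Rightarrow\ B-p=B,\qquad\text{(P3) } B+p+q=B\ \Rightarrow\ B+p=B .
\]

\begin{theorem}[Barto--Kozik \cite{BK14,BK16}]\label{thm:bk}
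Let $\Lambda$ be a binary language with idempotent symmetric polymorphisms of all arities. Suppose each relation $P_{yz}$ of a weak Prague instance is contained in a step $R_{yz}$ of $\Lambda$. Then some assignment satisfies all the constraints $R_{yz}(y,z)$.
\end{theorem}

This combines two results of \cite{BK16}. Closing the relations of a weak Prague instance under polymorphisms gives a weak Prague instance. Such a closed instance has a solution if the language, with all singletons added, has bounded width. Our hypothesis implies bounded width, since linear equations modulo a prime $q$ have no symmetric polymorphism of arity $q$.

\subsection{Tools for Hardness}

\begin{theorem}[\cite{OAI26} with \cite{KR08}]\label{thm:ug}
For every $\epsilon>0$ there is $L$ for which the following is NP-hard. The input is a bipartite graph $(U,W)$, regular on the side $W$, with a permutation $\pi_{uw}$ of $[L]$ on each edge. A labeling $\lambda$ satisfies $uw$ if $\lambda(w)=\pi_{uw}(\lambda(u))$. One must distinguish:
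\begin{itemize}
\item YES: some labeling satisfies all edges incident to a set $W'\subseteq W$ of size at least $(1-\epsilon)|W|$.
\item NO: every labeling satisfies at most an $\epsilon$ fraction of the edges.
\end{itemize}
\end{theorem}

The \emph{influence} of coordinate $j$ on a function on a product space is its expected variance in that coordinate.

\begin{theorem}[Mossel {\cite[Theorem 1.14 and Lemma 2.9]{Mos10}}]\label{thm:mossel}
Let $\nu$ be a distribution on a finite product $\Omega_1\times\dots\times\Omega_\rho$. Suppose that for every split of the coordinates into two nonempty parts, the bipartite graph given by the support of $\nu$ is connected. For every $\beta>0$ there is $\theta>0$ such that, for all $L$, functions $g_i:\Omega_i^L\to[0,1]$ with means at least $\beta$ and all influences at most $\theta$ satisfy $\Ex_{\nu^{\otimes L}}\prod_i g_i>0$.
\end{theorem}

\begin{theorem}[Alon \cite{Alo21}]\label{thm:alon}
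For every even $\Delta\ge4$ and all large $N$, one can construct in polynomial time a $\Delta$-regular graph on $N$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $3\sqrt\Delta$.
\end{theorem}

The bipartite double cover of such a graph has just one eigenvalue above $3\sqrt\Delta$. We call it a \emph{bipartite expander}.

\section{Rounding by Comparisons}\label{sec:round}

In this section $\Gamma$ has any maximum arity $\rho$, and it has idempotent symmetric polymorphisms of all arities. The \emph{order type} $\omega(x)$ of a distribution $x$ on a finite set is the weak order on subsets given by $x(B)\le x(B')$. For a distribution $\mu$ on a relation, $\mu_i$ denotes its $i$th marginal.

\begin{theorem}\label{thm:order}
There is a map $h$ from order types on $A$ to $A$ such that $(h(\omega(\mu_i)))_i\in R$ for every $R\in\Gamma$ and every distribution $\mu$ on $R$.
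\end{theorem}

\subsection{Instances with Potentials}

A \emph{potential} for an instance consists of the following data.
\begin{itemize}
\item Each variable $v$ has a nonempty set $S_v\subseteq A$. Each constraint $c=R(v_1,v_2,\dots)$ has a set $S_c\subseteq R$, and the $i$th projection $\pi_{c,i}$ maps $S_c$ onto $S_{v_i}$.
\item Each variable or constraint $y$ has a real function $w_y$ on the subsets of $S_y$ that is strictly increasing under inclusion.
\item For all $c$, $i$ and $B\subseteq S_{v_i}$, we have $w_c(\pi_{c,i}^{-1}B)=w_{v_i}(B)$.
\end{itemize}
The functions $w_y$ need not be additive.

\begin{lemma}\label{lem:pot}
Every instance with a potential is satisfiable.
\end{lemma}

\begin{proof}
Discard variables that occur in no constraint. Form the incidence multigraph, with an edge $e=(c,i)$ between $c$ and its $i$th variable $v$. Choose $K$ large and, for each node $y$, identify the subsets of $S_y$ with distinct elements of $[K]$. The map $B\mapsto\pi_e^{-1}B$ is injective, so it extends to a permutation $g_e$ of $[K]$. (This way of building covers goes back to Hall \cite{Hal49}.) Put $\mathbb G=\mathrm{Sym}(K)\times\mathbb Z_\rho$ and $\hat g_e=(g_e,i)$.

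The \emph{cover} has nodes $(y,g)$ for $g\in\mathbb G$, with set $S_y$ and function $w_y$. For each $e=(c,i)$ and each $g$, join $(v,g)$ to $(c,\hat g_eg)$ by the graph of $\pi_e$. The factor $\mathbb Z_\rho$ prevents parallel edges.

We claim that the cover is a weak Prague instance. Crossing $e$ from $v$ to $c$ sends $B$ to $\pi_e^{-1}B=g_e(B)$. This preserves the potential, and crossing back returns $B$. Crossing from $c$ to $v$ sends $T$ to $\pi_eT$, and
\[
w_v(\pi_eT)=w_c(\pi_e^{-1}\pi_eT)\ge w_c(T).
\]
Equality holds only if $T=\pi_e^{-1}\pi_eT$. In that case $\pi_eT=g_e^{-1}(T)$, and crossing back returns $T$.

So the potential never decreases along a walk $p$. If it ends where it started, then $(B+p)-p=B$, and $B+p$ is the image of $B$ under the product of the permutations $g_e^{\pm1}$ along $p$. For a closed walk in the cover, that product is the identity. Now if $B+p=B$, the potential is constant along $p$, so $B-p=B$. This is (P2). If $B+p+q=B$, the potential is again constant along $p$, so $B+p=B$. This is (P3).

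Encode labels and tuples as elements of $A^\rho$ by repeating the last entry. Let $\Lambda$ consist of the relations $\{(t,t_i):t\in R\}$ under this encoding, for all $R\in\Gamma$ and all $i$. The polymorphisms of $\Gamma$, applied coordinatewise, preserve $\Lambda$. Theorem~\ref{thm:bk} gives labels $s(v,g)\in A$ such that
\[
\big(s(v_i,\hat g_{c,i}^{-1}g)\big)_i\in R\qquad\text{for each constraint $c=R(v_1,v_2,\dots)$ and each }g\in\mathbb G .
\]
Apply a symmetric polymorphism $f$ of arity $|\mathbb G|$ to these $|\mathbb G|$ tuples. The $i$th column is a permutation of $(s(v_i,g))_g$. Hence $\sigma(v)=f\big((s(v,g))_g\big)$ satisfies every constraint.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

We use Ramsey's theorem to make a solution depend only on order types, as in the method of canonical functions \cite{BP11}. A \emph{scaling} of an order type with $j$ equivalence classes is a set $Q\subseteq[N]$ of size $j$. It defines a function $w$ on subsets, which maps the $i$th smallest class to the $i$th smallest element of $Q$.

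Build an instance $I_N$ whose variables are the pairs $(\omega,Q)$, where $\omega$ is an order type on $A$ and $Q$ is a scaling of it. Take $R\in\Gamma$, the order type of a distribution $\mu$ on $R$, and a scaling $Q$ of that type, with function $w$. For each position $i$, the function $B\mapsto w(\{t\in R:t_i\in B\})$ comes from a scaling $Q_i\subseteq Q$ of $\omega(\mu_i)$. Add the constraint $R$ on the variables $(\omega(\mu_i),Q_i)$.

An order type determines the support of its distribution. These supports and the functions $w$ form a potential for $I_N$. By Lemma~\ref{lem:pot}, $I_N$ has a solution $\sigma$.

For each of the finitely many types $\omega$, the map $Q\mapsto\sigma(\omega,Q)$ colors the subsets of $[N]$ of one fixed size. If $N$ is large, Ramsey's theorem gives a set $Z\subseteq[N]$ of size $2^{k^\rho}$ on which all these colorings are constant. Let $h(\omega)$ be the constant color. Given $\mu$ on $R$, choose its scaling inside $Z$. The corresponding constraint of $I_N$ says that $(h(\omega(\mu_i)))_i\in R$. \qed

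\subsection{Approximate Solutions}

The next lemma chooses a scale in the manner of \cite{Zwi98,KOT12}.

\begin{lemma}\label{lem:round}
Let $0<\gamma<1/2$. Suppose we are given an instance and distributions $y_v$ on $A$. Suppose each constraint $R(v_1,v_2,\dots)$ has a distribution $\mu$ on $R$ with $|\mu_i(B)-y_{v_i}(B)|\le\gamma$ for all $i$ and $B$. Then a valid labeling of value $1-O(1/\log(1/\gamma))$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Consider systems of equations of the form $\mu_i(B)=\mu_i(B')$ in an unknown distribution $\mu$ on some $R\in\Gamma$. There are finitely many such systems. So there is $H\ge1$ with this property: if $\mu$ satisfies each equation of a system up to an error $s\le1/H$, then some exact solution lies within $\ell_1$-distance $Hs$ of $\mu$. For solvable systems this is Hoffman's bound \cite{Hof52}. For the others, compactness lets us choose $H$ so that no such $\mu$ exists.

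Put $L=6H+3$, and consider the scales $s=L^{-j}\ge\gamma$ with $j\ge1$. Call $v$ \emph{stable} at $s$ if no difference $|y_v(B)-y_v(B')|$ lies in $(s,Ls]$. These intervals are disjoint, so each variable is unstable at no more than $4^k$ scales. There are $\lfloor\log_L(1/\gamma)\rfloor$ scales, and the lemma is trivial if there are none. Choose a scale at which only an $O(1/\log(1/\gamma))$ fraction of the variables is unstable, and delete those variables.

For stable $v$, define $B\preceq_vB'$ if $y_v(B)\le y_v(B')+s$. Label $v$ by $h(\preceq_v)$ if this relation is an order type, and arbitrarily otherwise.

Take a constraint on stable variables, with its distribution $\mu$. Impose $\mu_i(B)=\mu_i(B')$ whenever $|y_{v_i}(B)-y_{v_i}(B')|\le s$. The distribution $\mu$ satisfies these equations up to $3s\le1/H$, so there is an exact solution $\mu'$ within distance $3Hs$. Every other difference exceeds $Ls$ in absolute value. It changes by at most $2\gamma+6Hs<Ls$ in passing from $y_{v_i}$ to $\mu'_i$, so it keeps its sign. Thus $\preceq_{v_i}$ equals $\omega(\mu'_i)$ for every $i$. By Theorem~\ref{thm:order} the constraint is satisfied.
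\end{proof}

\section{Algorithms on Low Threshold Rank Graphs}

Both algorithms use the following local-to-global bound, in the style of \cite{BRS11}.

\begin{lemma}\label{lem:l2g}
Suppose $\Ex_{u,v\in V}M(u,v)\le\xi$. Let $P$ be a reversible walk on a subset of $V$, with stationary distribution $\pi\le4/n$ and at most $r$ eigenvalues above $\theta\ge0$. Then
\[
\Ex_{u\sim\pi,\ v\sim P(u,\cdot)}M(u,v)\le\theta+4r\sqrt\xi .
\]
\end{lemma}

\begin{proof}
Let $\phi_i$ be an orthonormal eigenbasis of $P$ in $L^2(\pi)$, with eigenvalues $\theta_i\le1$. Put $m_i=\Ex_{u,v\sim\pi}\phi_i(u)M(u,v)\phi_i(v)$. The expectation to be bounded is $\sum_i\theta_im_i$. Since $M$ is positive semidefinite, $m_i\ge0$, and $\sum_im_i=\Ex_{u\sim\pi}M(u,u)\le1$. By Cauchy--Schwarz and $0\le M\le1$, we have $m_i\le(\Ex_{u,v\sim\pi}M(u,v))^{1/2}\le4\sqrt\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dich}(1)}

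We may assume that $\Gamma$ is a core. We may also assume that $\delta$ is smaller than a suitable constant, since otherwise we can delete everything.

{\bf The language of local sets.} Let $\mathcal B$ be the finite family of nonempty sets $b+p$. Define a language $\widehat\Gamma$ on the alphabet $\{(B,a):B\in\mathcal B,\ a\in B\}$. For each $R\in\Gamma$ and each choice of sets $B_i\in\mathcal B$, it contains the relation of all tuples $((B_i,a_i))_i$ with $(a_i)_i\in R$.

\begin{lemma}\label{lem:hat}
$\widehat\Gamma$ has idempotent symmetric polymorphisms of all arities.
\end{lemma}

\begin{proof}
Let $f$ be an idempotent $m$-ary map witnessing local symmetry. Given $a_1,\dots,a_m\in b+p$, choose a walk from $b$ to each $a_j$ along $p$. After any number of steps, the $m$ current labels form a local tuple. Applying $f$ at every step therefore gives a walk along $p$ from $b$ to $f(a_1,\dots,a_m)$. So $f$ maps $B^m$ into $B$ for each $B\in\mathcal B$.

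Send $((B,a_1),\dots,(B,a_m))$ to $(B,f(a_1,\dots,a_m))$. Send tuples with unequal first components to one fixed element. Tuples of the second kind never arise as columns of a relation of $\widehat\Gamma$, so this is a polymorphism.
\end{proof}

{\bf The algorithm.} Put $\ell=\lceil2\delta^{-1/3}\ln(1/\delta)\rceil$ and $\beta=\delta^{1/10}$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:sos} with $c=1-\delta$, $t=\ell+1$ and $\xi=(\delta/r)^2$.
\item Let $H_v=\{a\in A:x_v(a)\ge\beta\}$. Delete $v$ unless $x_v(*)\le\sqrt\delta$ and $H_v$ is local.
\item For each remaining $v$, choose $D_v\in\mathcal B$ containing $H_v$. Let $y_v$ be $x_v$ conditioned on $H_v$, viewed as a distribution on $\{D_v\}\times D_v$.
\item Replace each remaining constraint by its version in $\widehat\Gamma$ for the sets $D_v$. Apply Lemma~\ref{lem:round} and output the second components of the labels.
\end{enumerate}
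The running time is $n^{O(r^2/\delta^2)}$. Since $k\beta+\sqrt\delta<1$, the set $H_v$ is nonempty whenever $x_v(*)\le\sqrt\delta$.

\begin{lemma}\label{lem:lists}
Step 2 deletes $O(\ell\sqrt\delta)\,n$ variables.
\end{lemma}

\begin{proof}
The stationary distribution of $G[\Vg]$ satisfies $1/(2n)\le\pi(v)\le4/n$. Let $v_0,\dots,v_\ell$ be a stationary lazy walk on this graph. Its $\ell$-step operator has at most $r$ eigenvalues above $((1+\tau)/2)^\ell$. This quantity is at most $\delta$, because $1-\tau\ge\delta^{1/3}$. Lemma~\ref{lem:l2g} gives $\Ex M(v_0,v_\ell)\le5\delta$. Also $\Ex\sum_jx_{v_j}(*)\le4(\ell+1)\delta$. So with probability $1-O(\ell\sqrt\delta)$,
\begin{equation}\label{eq:walk}
M(v_0,v_\ell)\le\sqrt\delta\qquad\text{and}\qquad\sum_jx_{v_j}(*)\le\sqrt\delta .
\end{equation}

Fix a walk satisfying \eqref{eq:walk}, and a label $b\in H_{v_\ell}$. Choose one constraint on each edge that the walk traverses. Let $p$ be the resulting pattern, read from $v_\ell$ to $v_0$. For every $a\in H_{v_0}$,
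\[
\Pr[X_{v_0}=a,\ X_{v_\ell}=b]\ge\beta^2-\delta^{1/4}>\sqrt\delta .
\]
The local distribution on the walk assigns a $*$ somewhere with probability at most $\sqrt\delta$. So its support contains a labeling with no $*$ and with ends $a$ and $b$. Hence $a\in b+p$. This shows that $H_{v_0}\subseteq b+p$, so $v_0$ survives Step 2.

The deleted part of $\Vg$ thus has $\pi$-measure $O(\ell\sqrt\delta)$. At most $\delta n$ variables lie outside $\Vg$.
\end{proof}

Consider a constraint on surviving variables. In its local distribution, each variable $v$ has a label in $H_v$, except with total probability at most $2(k\beta+\sqrt\delta)\le4k\beta$. Condition on this event. We obtain a distribution on the corresponding relation of $\widehat\Gamma$, with marginals within $6k\beta$ of the $y_v$. By Lemma~\ref{lem:hat}, Lemma~\ref{lem:round} applies with $\gamma=6k\delta^{1/10}$. The output is valid, and the deleted fraction is
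\[
O\big(\delta^{1/6}\log(1/\delta)\big)+O\big(1/\log(1/\delta)\big)=O\big(1/\log(1/\delta)\big).\qed
\]

For Unique Games each $H_v$ is a singleton and Step 4 need not delete anything, so only the first term remains.

\subsection{Proof of Theorem \ref{thm:curve}(1)}\label{sec:curvealg}

Assume $\eta<1$. Put $\beta=\eta/(2k)$ and $\tau=\eta\beta^4/6$. Apply Lemma~\ref{lem:sos} with $t=2$ and $\xi=(\tau/4r)^2$. Round each $x_v(a)$, for $a\in A$, down to a multiple of $\beta$ and move the excess to $*$. Call the result $y_v$. Randomly replacing labels by $*$ preserves membership in $R^*$, so $y$ is an LP solution. Its value is at least $c-\eta/2$.

Call $u$ and $v$ \emph{twins} if $y_u=y_v$. There is a constant number of twin classes. The algorithm tries all labelings that are constant on each class, and outputs the best valid one.

Let $\bar I$ be obtained from $I$ by adding every constraint that arises from an old one on replacing variables by twins. Then $y$ is an LP solution of $\bar I$. Given a valid labeling of $\bar I$, in each class that has an undeleted member we may copy the label of one such member to the whole class. The result is still valid, and its value is no smaller. So the output has value at least $\Val(\bar I)$. It remains to show that $\Val(\bar I)\ge s_\Gamma(c-\eta)$.

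Let $B_v$ be the support of $y_v$ in $A$. By Lemma~\ref{lem:l2g}, the average of $M$ over the edges of $G$ is at most $2\tau$. Suppose an edge $uv$ has $M(u,v)<\beta^4$. For all $a\in B_u$ and $b\in B_v$ we get $\Pr[X_u=a,X_v=b]>\beta^2-\beta^2=0$. Thus $B_u\times B_v$ lies in the relation on that edge, and the pair is free. So all but a $2\tau/\beta^4$ fraction of the edges are free.

In the bipartite double cover of $G$, give each free edge weight $1/d_{\max}$, where $d_{\max}$ is the maximum degree. This is a fractional matching of total weight at least
\[
\frac{1-2\tau/\beta^4}{1+\tau}\,n\ \ge\ (1-\eta/2)\,n .
\]
So there is an integral matching of free edges that is at least as large.

Let $J$ consist of two disjoint copies of $\bar I$, so that $\Val(J)=\Val(\bar I)$. Pair variables across the copies by this matching. Replace the distributions of the unmatched variables by the point mass on $*$, and pair them arbitrarily. This is a matched LP solution of $J$ with value at least $c-\eta$. Hence $\Val(\bar I)\ge s_\Gamma(c-\eta)$. \qed

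\section{Hardness}

\subsection{From LP Solutions to Hard Instances}

This subsection allows any arity. Rational points are dense in each face of the LP polytope, so we may take LP solutions to be rational while keeping their supports and, up to an arbitrarily small error, their value.

\begin{lemma}\label{lem:dict}
Let $x$ be a rational LP solution of a fixed instance $J$, and let $\eta>0$. There is a polynomial time reduction from the problem of Theorem~\ref{thm:ug} to instances $I$ whose variables form clouds $C_v$ of equal size, one for each variable $v$ of $J$, such that:
\begin{itemize}
\item YES: some valid labeling maps each $C_v$ into $B_v\cup\{*\}$ and deletes at most an $x_v(*)+\eta$ fraction of $C_v$.
\item NO: $\Val(I)\le\Val(J)+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a rational $\zeta\in(0,\eta/4]$, with $\eta<1$. Let \emph{noise} replace each symbol by $*$ independently with probability $\zeta$. Let $x_v'$ and $x_v''$ be $x_v$ after one and two rounds of noise. Choose $q$ and maps $\chi_v:[q]\to A^*$ that carry the uniform distribution to $x''_v$.

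Take a unique game with parameter $\epsilon\le\eta/2$, to be fixed below. Put $C_v=\{v\}\times W\times[q]^L$. For each constraint $R(v_1,\dots,v_\rho)$ of $J$, each $u\in U$ and all neighbors $w_1,\dots,w_\rho$ of $u$, impose $R$ on $((v_i,w_i,z^i))_i$ whenever
\[
\big(\chi_{v_i}(z^i_{\pi_{uw_i}(j)})\big)_i\in R^*\qquad\text{for all }j\in[L].
\]

{\bf Completeness.} Label $(v,w,z)$ by $\chi_v(z_{\lambda(w)})$ if $w\in W'$, and by $*$ otherwise. Taking $j=\lambda(u)$ shows that this is valid. It deletes at most an $x_v(*)+2\zeta+\epsilon$ fraction of $C_v$.

{\bf Soundness.} Let $\sigma$ be valid. For $a\in A$, let $f_{v,w,a}(y)$ be the probability that $\sigma(v,w,z)=a$, for uniform $z$ conditioned on $\chi_v(z)=y$ coordinatewise. Let $g_{v,w,a}(y)$ be the expectation of $f_{v,w,a}$ at a noisy copy of $y$. We view $g_{v,w,a}$ as a function on the product space with marginal $x'_v$.

In one coordinate, noise maps $f$ to $Tf=(1-\zeta)f+\zeta f(*)$. It preserves means, and
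\[
\mathrm{Var}_{x_v'}(Tf)=(1-\zeta)^2\,\mathrm{Var}_{x_v'}(f)\le(1-\zeta)\,\mathrm{Var}_{x_v''}(f).
\]
So noise multiplies the squared norm of each Efron--Stein component of degree $d$ by at most $(1-\zeta)^d$. The total influence of $g_{v,w,a}$ is therefore at most $\max_dd(1-\zeta)^d\le1/\zeta$.

For $u\in U$, let $g_{v,u,a}$ be the average of $g_{v,w,a}$ over the neighbors $w$ of $u$, with coordinate $\pi_{uw}(j)$ renamed $j$. For each constraint of $J$, let $\nu$ be its LP distribution after one round of noise. For any split of the coordinates, the all-$*$ tuple on either side is adjacent to the whole support on the other side. So Theorem~\ref{thm:mossel} applies. Let $\theta$ work for all these $\nu$ with $\beta=\eta/(2k)$. Call $u$ \emph{influential} if some $g_{v,u,a}$ has a coordinate of influence above $\theta$.

Sample $u$ as the endpoint of a random edge. Suppose it is influential with probability at least $\eta/2$. Label each influential $u$ by such a coordinate $j$. By convexity, for at least a $\theta/2$ fraction of its neighbors $w$, coordinate $\pi_{uw}(j)$ has influence at least $\theta/2$ on $g_{v,w,a}$. Each $w$ has at most $2k|J|/(\zeta\theta)$ coordinates of that kind over all $v$ and $a$, where $|J|$ is the number of variables of $J$. Label $w$ by a random one. This satisfies at least an $\eta\zeta\theta^2/(8k|J|)$ fraction of the edges in expectation. Choosing $\epsilon$ smaller than this rules out the supposition in the NO case.

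Now fix a non-influential $u$. Label each variable $v$ of $J$ by some $a$ with $\Ex g_{v,u,a}\ge\beta$, or by $*$ if there is none. Suppose the variables of a constraint $R(v_1,\dots,v_\rho)$ receive labels $a_1,\dots,a_\rho\in A$. By Theorem~\ref{thm:mossel}, $\Ex\prod_ig_{v_i,u,a_i}>0$. Noise preserves $R^*$, so some constraint $R$ of $I$ is labeled $(a_1,\dots,a_\rho)$ by $\sigma$. Hence $(a_1,\dots,a_\rho)\in R$, and our labeling of $J$ is valid. It follows that
\[
\Ex_v\sum_{a\in A}\Ex g_{v,u,a}\le\Val(J)+k\beta=\Val(J)+\eta/2 .
\]
Since the game is regular on $W$, the average of the left side over $u$ is the value of $\sigma$. Influential $u$ contribute at most $\eta/2$ to this average.
\end{proof}

\subsection{Adding an Expander}\label{sec:pad}

From now on $\Gamma$ is binary. Fix $\tau\in(0,1)$ and an even $\Delta\ge36/\tau^2$. Let $I$ have at most $D$ variables, and let $F$ be an instance on a superset of them. Define $I\oplus F$ as follows. Its variables are the pairs $(y,j)$, with $y$ a variable of $F$ and $j\in[D]$. A constraint of $F$ on $y,y'$ is imposed on $(y,j),(y',j')$ for all $j,j'$. For each $j$, the constraints of $I$ are imposed on the $j$th copies of its variables.

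\begin{lemma}\label{lem:pad}
Suppose the graph of $F$ has all degrees in $\{\Delta,\Delta+1\}$ and at most $r$ adjacency eigenvalues above $5\sqrt\Delta$. Then the graph of $I\oplus F$ is an $(r,\tau)$-expander.
\end{lemma}

\begin{proof}
The adjacency matrix is that of $F$ tensored with the $D\times D$ all-ones matrix, plus that of a graph of maximum degree at most $D$. So the degrees lie in $[\Delta D,(\Delta+2)D]$. On a subspace of codimension at most $r$, the quadratic form is at most $(5\sqrt\Delta+1)D\|f\|^2$. By the Courant--Fischer theorem, at most $r$ normalized eigenvalues exceed $6/\sqrt\Delta\le\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dich}(2)}

In each component of $\Gamma$ fix a \emph{base label} $b$, a label $b'$, and a step $R_b$ containing $(b,b')$. Every local subset of that component lies in $b+p$ for some nonempty pattern $p$. There are finitely many local sets, so these patterns can be chosen with length at most some $\ell_0=\ell_0(\Gamma)$.

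\begin{lemma}\label{lem:trees}
Let $J$ have an LP solution of value $1-\epsilon$ in which every $B_v$ is a nonempty local subset of a component of $\Gamma$. Suppose $\Val(J)\le1-\epsilon'$. Let $r$ be the number of components and $\kappa=1/(3\Delta^{\ell_0})$. For every $\eta\in(0,\epsilon')$, it is NP-hard to distinguish $(\epsilon+\eta,r,\tau)$-good instances from instances with $\Val\le1-\kappa(\epsilon'-\eta)$. The graphs produced are $(r,\tau)$-expanders.
\end{lemma}

\begin{proof}
Take $I$ from Lemma~\ref{lem:dict}. For each $v$ choose a base label $b_v$ and a pattern $p_v$ with $B_v\subseteq b_v+p_v$. We build $F$ in two stages.

First, make each variable in $C_v$ the root of a new complete $\Delta$-ary tree of depth $|p_v|$. Put constraints on the tree edges so that every path from a leaf to the root reads $p_v$. Second, for each base label $b$, collect the leaves of all trees with $b_v=b$. Join them by a bipartite expander to an equally large set of new variables, with the constraint $R_b$ on every edge.

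All degrees of $F$ are $\Delta$ or $\Delta+1$. The forest has spectral norm at most $2\sqrt\Delta$, and the expanders have at most $r$ eigenvalues above $3\sqrt\Delta$. So Lemma~\ref{lem:pad} applies. Both hypotheses survive the removal of any set of roots, so the lemma also applies after all copies of those roots are removed. The reduction outputs $I\oplus F$.

In the YES case, start from the labeling of Lemma~\ref{lem:dict}. A root in $C_v$ with label $a\in B_v$ is the end of a walk from $b_v$ along $p_v$. Label the levels of its tree by that walk. For a deleted root use any $a\in B_v$. All leaves now carry their base label $b$, and we label the new variables opposite them by $b'$. Give all $D$ copies the same labels. The variables other than the copies of deleted roots form the required set $\Vg$.

In the NO case, a valid labeling deletes at least an $\epsilon'-\eta$ fraction of each copy of $I$. These copies contain at least a $\kappa$ fraction of all the variables.
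\end{proof}

Suppose that local symmetry fails at arity $m$. Let the variables of $J$ be the local multisets of $m$ labels. For each $R\in\Gamma$ and each $m$ tuples of $R$ whose columns are all local, impose $R$ on those columns. A solution of $J$ would be a map $f$ as in the definition of local symmetry, so $J$ is unsatisfiable. The empirical distributions of the multisets form an LP solution of value $1$ with local supports.

A variable that lies in no binary constraint can be labeled by any of its own elements, so we remove all such variables. The instance stays unsatisfiable, and every support now lies in a component of $\Gamma$. Apply Lemma~\ref{lem:trees} with $\epsilon=0$, $\epsilon'=1/|J|$ and $\eta=\min(\delta,\epsilon'/2)$. This proves the theorem with $\gamma=\kappa/(2|J|)$. \qed

\begin{remark}\label{rem:guess}
$\Gamma$ is locally symmetric if and only if the following holds: every connected instance is satisfiable if it has an LP solution of value $1$ that is a point mass at some variable.

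For the forward direction, such a solution has local supports. Take it to be rational, with common denominator $m$ for all its distributions, and apply $f$. For the converse, take an unsatisfiable connected component of the instance $J$ above. Its supports lie in one component of $\Gamma$, with base label $b$. Add a variable with the point mass on $b$, and join it to each $v$ by a path that reads $p_v$. The LP solution extends along these paths.
\end{remark}

\subsection{Proof of Theorem \ref{thm:curve}(2)}

Choose $J$ with a matched LP solution of value at least $c$ and with $\Val(J)\le s_\Gamma(c)+\eta/2$. Make the solution rational at a cost of $\eta/2$ in value, and apply Lemma~\ref{lem:dict} with error $\eta/2$ to obtain $I$.

Order each matched pair as $(u,v)$, and group the pairs by $(B_u,B_v)$. There are at most $4^k$ groups. Within a group, the union of the clouds $C_u$ and the union of the clouds $C_v$ have equal size. Join them by a bipartite expander, constraining every edge by a step that contains $B_u\times B_v$. Let $F$ consist of these constraints; it has the same variables as $I$. By Lemma~\ref{lem:pad}, the graph of $I\oplus F$ is a $(4^k,\tau)$-expander.

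In the YES case, the labeling of Lemma~\ref{lem:dict} maps $C_v$ into $B_v\cup\{*\}$. It is therefore valid for $F$ as well, and $\Val(I\oplus F)\ge c-\eta$. In the NO case, $\Val(I\oplus F)\le\Val(I)\le s_\Gamma(c)+\eta$. \qed

\appendix
\section{Unrestricted Instances and Examples}\label{app}

\paragraph{Proof of Theorem \ref{thm:general}.}
For the algorithm, pass to the core and find an LP solution of value at least $1-\delta$. Delete the at most $\sqrt\delta n$ variables with $x_v(*)>\sqrt\delta$. Condition each remaining variable and constraint distribution on having no $*$. Lemma~\ref{lem:round} now applies with $\gamma=O(\sqrt\delta)$.

For hardness, suppose there is no symmetric polymorphism of arity $m$. Build $J$ as in the proof of Theorem~\ref{thm:dich}(2), using all multisets of size $m$. It is unsatisfiable and has an LP solution of value $1$. Apply Lemma~\ref{lem:dict}. \qed

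\paragraph{Two hard languages.}
For $2$-SAT the set $\{0,1\}$ is local. The label $f(0,1)=f(1,0)$, used for both variables, would have to satisfy $y\vee z$ and also $\neg y\vee\neg z$. For non-bipartite $H$, long patterns reach an entire non-bipartite component, so the two ends $a,a'$ of an edge there form a local set. Then $H$ would have a loop at $f(a,a')$.

\paragraph{The rate in Theorem \ref{thm:dich} is optimal.}
We use a binary version of the Horn gap of \cite{GZ12}. Let $A=\{0,1\}^2$. Let $\Gamma$ contain the unary relations $\{11\}$ and $A\setminus\{11\}$, and the relations $R_i=\{(a,b):a=11\Rightarrow b_i=1\}$ for $i=1,2$. Coordinatewise conjunction gives symmetric polymorphisms of all arities. The whole alphabet is local, since $A=00+R_1$.

Let $J$ be the chain $v_0,\dots,v_m$, with both $R_i$ on consecutive variables, $v_0\in\{11\}$ and $v_m\ne11$. It is unsatisfiable. Give $v_0$ mass $2^{-m}$ on $*$. For $j\ge1$, give $v_j$ mass $2^{j-1-m}$ on each of $01$ and $10$. Put all remaining mass on $11$. This is an LP solution of value at least $1-2^{-m}$. By Lemma~\ref{lem:trees}, for fixed $\tau$ and $\delta=2^{1-m}$, it is NP-hard to delete fewer than an $\Omega(1/m)$ fraction of the variables.

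\paragraph{Coloring.}
For $3$-coloring, a free pair of nonempty sets contains a singleton. So in a matched solution of value $c$, at least a $1/2-O(1-c)$ fraction of the variables give some color probability above $1/2$. These colors form a valid labeling. Conversely, match a large clique with marginals uniform on $\{1,2\}$ to equally many isolated variables colored $3$. The LP value is $1$ and $\Val$ tends to $1/2$. For $4$-coloring, match two large cliques with marginals uniform on $\{1,2\}$ and on $\{3,4\}$. The LP value is $1$ and $\Val$ tends to $0$.

\paragraph{Proof of Corollary \ref{cor:vc}.}
Independent Set has one label $a$ and the empty binary relation. A pair of supports is free only if one of them is empty. So in a matched solution, at least half of the variables have $x_v(a)=0$. The variables with $x_v(a)>1/2$ form an independent set. If they make up a fraction $\alpha$, the LP value is at most $\alpha+(1/2-\alpha)/2$. Hence $s_\Gamma(c)\ge\max(0,2c-1/2)$.

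Suppose the largest independent set of an $(r,\tau)$-expander has size $cn$. Then $c\le1/2+\tau$. Run Theorem~\ref{thm:curve}(1) for every possible $c$ and complement the best output. The approximation ratio is at most
\[
\frac{1-\max(0,2c-1/2)}{1-c}+O(\eta)\ \le\ \frac43+O(\eta).
\]
For hardness, match a large clique with $x_v(a)=1/2$ to an equally large clique with $x_v(a)=0$. This shows that $s_\Gamma(1/4)=0$. The instance has no repeated variables in a constraint, so the reduction outputs a graph without loops. By Theorem~\ref{thm:curve}(2), it is NP-hard to distinguish minimum cover size at most $(3/4+\eta)n$ from at least $(1-\eta)n$. Rescaling $\eta$ completes the proof. \qed

\end{document}
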